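\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\pairs}{\Pi_{0,d-1}(\fset^d)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Characterizing vertex and facet numbers of polytopes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Steinitz in 1906 and Gr\"unbaum in 1967 found all pairs $(f_0,f_{d-1})$ of vertex and facet numbers of $d$-polytopes for $d=3$ and $d=4$. In higher dimensions, Sj\"oberg and Ziegler settled the pairs whose sum exceeds a bound exponential in $d$, except for an infinite band of pairs when $d$ is odd.

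Here we determine all pairs in all dimensions. A pair $(n,m)$ with $d+1\le n\le m$ that obeys the Upper Bound Theorem belongs to a $d$-polytope with $n$ vertices and $m$ facets, with exactly two kinds of exceptions: $n=d+2$ and $m-d-1$ is not a product of two positive integers with sum at most $d$; or $d$ and $m$ are odd and $m$ falls short of the upper bound by less than $(d-1)/2$.

The proof uses the non-simplicial polytopes that lie between two Billera--Lee polytopes and, for $d+3$ vertices, the theorems of Lagrange and Gauss on sums of squares and of triangular numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_i(P)$ be the number of $i$-faces of a $d$-polytope $P$, and let $\fset^d\subset\Z^d$ be the set of all vectors $(f_0(P),\dots,f_{d-1}(P))$. We study its projection $\pairs$ to the first and last coordinates. In the terminology of Sj\"oberg and Ziegler~\cite{SZ}, the elements of this projection are the \emph{polytopal pairs}. Write
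\[
\phi_d(n)=f_{d-1}(C_d(n))
\]
for the number of facets of the cyclic $d$-polytope with $n$ vertices. By McMullen's Upper Bound Theorem~\cite{McMullen} and duality, every polytopal pair $(n,m)$ satisfies the \emph{UBT inequalities} $m\le\phi_d(n)$ and $n\le\phi_d(m)$. A pair of integers $n,m\ge d+1$ that satisfies both without being polytopal is \emph{exceptional}.

There are no exceptional pairs for $d\le4$, by the work of Steinitz~\cite{Steinitz} and Gr\"unbaum~\cite[Sect.~10.4]{Grunbaum}. For $d\ge5$, Sj\"oberg and Ziegler~\cite[Sect.~3]{SZ} showed that exceptional pairs do occur. They decided the pairs with $n+m\ge\binom{3d+1}{\lfloor d/2\rfloor}$, apart from an infinite band along the boundary in odd dimensions, and they remarked that a full description of $\pairs$ appeared to be impossible. Section~\ref{sec:known} recalls these results. (The odd-dimensional question has come up again in recent work of Wang~\cite{Wang}, who reduces an extremal problem on vertex--facet assignments to the existence of an odd-dimensional polytope with a specified pair. For the projection to $(f_0,f_1)$ in dimensions $5$ and $6$, see \cite{KM,PUY,AA}.)

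Our main result, Theorem~\ref{thm:main}, describes $\pairs$ completely, for every $d$ and with no condition on the size of the pair. It says that the two known obstructions, one for polytopes with $d+2$ vertices and one from parity, account for all exceptional pairs. In particular, in even dimensions every pair with $n,m\ge d+3$ that satisfies the UBT inequalities is polytopal, and the exponential threshold above can be replaced by the optimal one, $d^2/4+2d+2$. In odd dimensions exactly $\lfloor(d-1)/4\rfloor$ facet numbers $m\ge n$ are missing for each $n\ge d+3$. Section~\ref{sec:exceptional} collects these consequences.

The proof is an induction on the dimension. Pyramids provide all pairs except those in a strip below the upper bound. We fill this strip with the simplicial polytopes of Billera and Lee~\cite{BL}, and with non-simplicial polytopes that appear halfway through a flip from one of them to another. The idea of sweeping out an interval of facet numbers by varying the last entry of the $g$-vector is taken from~\cite{SZ}. The $g$-theorem was used earlier by Bj\"orner and Linusson~\cite{BjL} to prescribe a single face number of a simple polytope.

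\section{Face vector pair $(f_0,f_{d-1})$ in every dimension}

Throughout, we write
\[
k=\lfloor d/2\rfloor\qquad\text{and}\qquad n=d+1+\alpha .
\]
For $\alpha\ge1$, the $h$-vector of the cyclic polytope \cite[Sect.~8.4]{Ziegler} gives
\begin{equation}\label{eq:phi}
\phi_d(n)=\sum_{i=0}^{k}(d+1-2i)\binom{\alpha+i-1}{i}.
\end{equation}
Note that $\phi_d(n)\ge n$, and that $\phi_d(n)$ is even if $d$ is odd.

\subsection{Known results}\label{sec:known}

The first theorem is trivial for $d=2$.

\begin{theorem}[Steinitz \cite{Steinitz}, Gr\"unbaum {\cite[Thm.~10.4.1]{Grunbaum}}]\label{thm:low}
For $2\le d\le4$, every pair of integers $n,m\ge d+1$ that satisfies the UBT inequalities is polytopal.
\end{theorem}

\begin{theorem}[Gr\"unbaum {\cite[Sect.~6.1]{Grunbaum}}]\label{thm:d+2}
Up to combinatorial equivalence, the $d$-polytopes with $d+2$ vertices are the $(d-a-b)$-fold pyramids over the free sum of an $a$-simplex and a $b$-simplex, where $a,b\ge1$ and $a+b\le d$. Such a polytope has
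\[
(a+1)(b+1)+(d-a-b)=d+1+ab
\]
facets.
\end{theorem}

Sj\"oberg and Ziegler derived the next bound from the upper bound theorem for almost simplicial polytopes of Nevo, Pineda-Villavicencio, Ugon and Yost~\cite{NPUY}.

\begin{theorem}[Sj\"oberg \& Ziegler {\cite[proof of Thm.~3.3]{SZ}}]\label{thm:gap}
For odd $d\ge3$, a non-simplicial $d$-polytope with $n$ vertices has at most $\phi_d(n)-k$ facets.
\end{theorem}

Their existence result, which we improve but do not use, reads as follows.

\begin{theorem}[Sj\"oberg \& Ziegler {\cite[Thms.~3.2, 3.3]{SZ}}]\label{thm:SZ}
Let $(n,m)$ be an exceptional pair with $n+m\ge\binom{3d+1}{k}$. Then $d$ is odd, and either $m$ is odd and $m\ge\phi_d(n-1)$, or $n$ is odd and $n\ge\phi_d(m-1)$.
\end{theorem}

\subsection{The characterization}

By duality, $(n,m)$ is polytopal if and only if $(m,n)$ is. So we may assume $n\le m$, and then the inequality $n\le\phi_d(m)$ is automatic. Our main theorem is the following.

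\begin{theorem}\label{thm:main}
Let $d\ge2$ and $d+1\le n\le m$ be integers. There is a $d$-polytope with $n$ vertices and $m$ facets if and only if
\[
m\le\phi_d(n)
\]
and neither of the following holds:
\begin{enumerate}
\item[\rm(E1)] $n=d+2$, and $m-d-1$ is not of the form $ab$ with integers $a,b\ge1$, $a+b\le d$;
\item[\rm(E2)] $d$ and $m$ are odd, and $m>\phi_d(n)-\frac{d-1}{2}$.
\end{enumerate}
\end{theorem}

The necessity of the conditions follows from the results just quoted.

\begin{lemma}\label{lem:necessary}
A polytopal pair $(n,m)$ satisfies $m\le\phi_d(n)$, and it satisfies neither {\rm(E1)} nor {\rm(E2)}.
\end{lemma}

\begin{proof}
The inequality is the Upper Bound Theorem, and Theorem~\ref{thm:d+2} excludes (E1). A simplicial $d$-polytope has $d\,f_{d-1}=2f_{d-2}$. Hence, if $d$ and $m$ are odd, a $d$-polytope with $m$ facets is not simplicial, and Theorem~\ref{thm:gap} excludes (E2).
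\end{proof}

The rest of this section proves sufficiency. We measure a pair $(n,m)$ by its \emph{deficit} $\phi_d(n)-m$, and we say that an integer $\delta$ \emph{occurs}, for given $d$ and $n$, if $(n,\phi_d(n)-\delta)$ is polytopal.

A pyramid over a $(d-1)$-polytope with pair $(n-1,m-1)$ has the pair $(n,m)$ and the same value of $\alpha$. For $d\ge3$, Equation~\eqref{eq:phi} yields
\begin{equation}\label{eq:difference}
\phi_d(n)-\phi_{d-1}(n-1)=\sum_{i=0}^k\binom{\alpha+i-1}{i}=\binom{\alpha+k}{k}.
\end{equation}
Thus pyramids will take care of the large deficits. We give a name to the remaining ones.

\begin{definition}\label{def:critical}
Let $d\ge5$ and $\alpha\ge2$. An integer $\delta\ge0$ is a \emph{critical deficit} if
\begin{itemize}
\item $d$ is even and $\delta\le\binom{\alpha+k}{k}+k-3$, or
\item $d$ is odd, $\delta\le\binom{\alpha+k}{k}-2$, and $\delta$ is even or at least $k$.
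\end{itemize}
\end{definition}

Sections~\ref{sec:ideals} and~\ref{sec:slicing} provide the polytopes we need. In Sections~\ref{sec:three} and~\ref{sec:four} we use them to show that all critical deficits occur.

\subsection{Order ideals of monomials}\label{sec:ideals}

Fix $d\ge2$ and $\alpha\ge1$. By an \emph{ideal} we mean a set $M$ of monomials in $x_1,\dots,x_\alpha$ of degree at most $\lceil d/2\rceil$ that is closed under taking divisors and contains all of $x_1,\dots,x_\alpha$. The \emph{weight} of a monomial $\mu$ is $d+1-2\deg\mu$, and
\[
w(M)=\sum_{\mu\in M}(d+1-2\deg\mu).
\]
By \eqref{eq:phi}, the ideal of all monomials of degree at most $k$ has weight $\phi_d(n)$. For odd $d$, the monomials of degree $k+1$ have weight $0$.

Write each monomial as $x_{a_1}\cdots x_{a_j}$ with $a_1\ge\dots\ge a_j$, and assign to it the sequence $(a_1,\dots,a_j,0,0,\dots)$. Let $\prec$ be the total order on monomials given by the lexicographic order of these sequences. An ideal is \emph{compressed} if its monomials of each degree form an initial segment of all monomials of that degree.

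\begin{lemma}[Macaulay \cite{Macaulay}, see {\cite[Sect.~8.5]{Ziegler}}]\label{lem:macaulay}
For every ideal there is a unique compressed ideal with the same number of monomials in each degree.
\end{lemma}

A compressed ideal $M$ has the following property:
\begin{equation}\label{eq:closed}
\mu\in M,\quad \nu\preceq\mu,\quad \deg\nu\le\deg\mu\qquad\Longrightarrow\qquad\nu\in M.
\end{equation}
Indeed, the product $\mu'$ of the first $\deg\nu$ factors of $\mu$ lies in $M$, has the same degree as $\nu$, and satisfies $\nu\preceq\mu'$.

\subsection{Slicing the dual of a cyclic polytope}\label{sec:slicing}

All polytopes for the critical deficits come from the next lemma.

\begin{lemma}\label{lem:slice}
Let $M$ be an ideal.
\begin{enumerate}
\item[\rm(a)] The pair $(n,w(M))$ is polytopal.
\item[\rm(b)] If $\nu\notin M$ is a monomial such that $M\cup\{\nu\}$ is an ideal, then the pair $(n,\,w(M)-\deg\nu+1)$ is polytopal.
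\end{enumerate}
\end{lemma}

Part (a) follows from the theorem of Billera and Lee~\cite{BL}. The argument below is their construction in dual form; the encoding of facets by monomials also underlies Kalai's squeezed balls~\cite{Kalai}. We go through the construction in full because part (b) requires one realization of the cyclic polytope that serves two ideals at once.

\subsubsection{Vertices and edges}

Put $D=d+1$, so that $n=D+\alpha$. For a large real number $\tau$ let
\[
t_i=\tau^{2^i}\qquad(1\le i\le n).
\]
Let $V$ be the space of real polynomials in $z$ of degree at most $D$, and let
\[
Q=\Big\{p\in V:\ p(t_i)\ge0\text{ for all }i,\ \ \sum_{i=1}^n p(t_i)=1\Big\}.
\]
The elements of $V$ are the affine functions restricted to the moment curve. Hence $Q$ is a simple $D$-polytope dual to $C_D(n)$, and its $n$ facets are given by $p(t_i)=0$.

We identify a vertex of $Q$ with the $D$-set $F\subset\{1,\dots,n\}$ of facets that contain it. This vertex is a positive multiple of $p_F$ or of $-p_F$, where
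\[
p_F(z)=\prod_{i\in F}(z-t_i).
\]
We call it \emph{lower} in the first case and \emph{upper} in the second. Thus a $D$-set $F$ is a lower vertex if every $i\notin F$ is exceeded by an even number of elements of $F$, and an upper vertex if this number is always odd.

It follows that the lower vertices are the sets
\[
F_\mu=\{1,\dots,D-2j\}\ \cup\ \bigcup_{s=1}^j\{D-2s+1+a_s,\ D-2s+2+a_s\},
\]
where $\mu=x_{a_1}\cdots x_{a_j}$, with $\alpha\ge a_1\ge\dots\ge a_j\ge1$, runs through the monomials of degree $j\le\lfloor D/2\rfloor=\lceil d/2\rceil$. We refer to the $j$ two-element sets in this formula as the \emph{couples} of $F_\mu$. Note that $D-2j+1\notin F_\mu$.

From now on we regard monomials as lower vertices, and we put
\[
p_\mu=p_{F_\mu},\qquad\sigma(\mu)=\sum_{i\in F_\mu}2^i .
\]
The number $\sigma(\mu)$ is even. Comparing the elements of two sets from the largest one down shows that $\nu\prec\mu$ if and only if $\sigma(\nu)<\sigma(\mu)$.

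\begin{lemma}\label{lem:edges}
If $M$ is a compressed ideal, then exactly $\sum_{\mu\in M}\deg\mu$ edges of $Q$ have both ends in $M$, and exactly $w(M)$ edges have one end in $M$.
\end{lemma}

\begin{proof}
Let $\mu\in M$ have degree $j$, and put $F=F_\mu$. For each $v\in F$ there is a unique neighbor of the form $F'=(F\setminus\{v\})\cup\{v'\}$. We count the neighbors that are lower and precede $\mu$, that is, those that are lower and have $v'<v$.

For such a neighbor we have $v>v'\ge D-2j+1$. The elements of $F$ above $v$ are the elements of $F'$ above $v\notin F'$, so their number is even. Hence $v$ is the larger element of a couple.

Conversely, let $v$ be the larger element of a couple, and let $v'$ be the largest index below $v$ that is not in $F$. Then $\{v'+1,\dots,v\}$ is a union of couples. Moving these couples down by one gives the set $(F\setminus\{v\})\cup\{v'\}$. It consists of $\{1,\dots,D-2j\}$ and $j$ disjoint pairs of consecutive integers, so it is a lower vertex of degree at most $j$. By \eqref{eq:closed} it belongs to $M$.

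Thus $\mu$ has exactly $j$ neighbors in $M$ that precede it, which proves the first claim. Since $Q$ is simple, the number of edges with one end in $M$ is $D|M|-2\sum_{\mu\in M}\deg\mu=w(M)$.
\end{proof}

\subsubsection{Separating hyperplanes}

\begin{lemma}\label{lem:separate}
If $\tau$ is large enough, then for every compressed ideal $M$ there is a linear functional $L_M$ on $V$ that is negative at the vertices in $M$ and positive at all other vertices of $Q$.
\end{lemma}

\begin{proof}
For $0\le i\le\lceil d/2\rceil$ put $r=D-2i$ and define
\[
E_i(p)=\frac{t_1\cdots t_r}{(t_{r+1})^{r}}\;p(t_{r+1}).
\]
This functional is nonnegative on $Q$. If $r+1\in F_\mu$, then $E_i(p_\mu)=0$. Otherwise, as $\tau\to\infty$, we have $p_\mu(t_{r+1})=(1+o(1))\prod_{l\in F_\mu}\max(t_l,t_{r+1})$, and therefore
\[
E_i(p_\mu)=(1+o(1))\;\tau^{\sigma(\mu)}\prod_{l\le r,\ l\notin F_\mu}\frac{t_l}{t_{r+1}} .
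\]
Let $j=\deg\mu$. Since $F_\mu$ contains $1,\dots,D-2j$ but not $D-2j+1$, we obtain
\begin{equation}\label{eq:E}
E_i(p_\mu)=
\begin{cases}
0&\text{if } i>j,\\
(1+o(1))\,\tau^{\sigma(\mu)}&\text{if } i=j,\\
o(\tau^{\sigma(\mu)})&\text{if } i<j.
\end{cases}
\end{equation}

Now let
\[
\theta_i=1+\max\{\sigma(\mu):\mu\in M,\ \deg\mu\ge i\},
\]
where the maximum of the empty set is $0$. The numbers $\theta_0\ge\theta_1\ge\cdots$ are odd. By \eqref{eq:closed}, a monomial $\mu$ of degree $j$ has $\sigma(\mu)<\theta_j$ if it lies in $M$, and $\sigma(\mu)>\theta_j$ if it does not. Let $c(p)$ be the coefficient of $z^D$ in $p$, and put
\[
L_M(p)=\sum_{i=0}^{\lceil d/2\rceil}\tau^{-\theta_i}E_i(p)-c(p).
\]
At an upper vertex $c$ is negative, so $L_M$ is positive. For a lower vertex $\mu$ of degree $j$, Equation~\eqref{eq:E} and the monotonicity of the $\theta_i$ give
\[
L_M(p_\mu)=(1+o(1))\,\tau^{\sigma(\mu)-\theta_j}-1 .
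\]
For large $\tau$ this is negative if $\mu\in M$ and positive otherwise. There are only finitely many $M$ and $\mu$, so one value of $\tau$ works for all of them.
\end{proof}

\subsubsection{The slices}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
By Lemma~\ref{lem:macaulay} we may assume that $M$ is compressed. In (b) we may also assume that $M'=M\cup\{\nu\}$ is compressed, because the compressions of $M$ and $M'$ differ by one monomial of degree $\deg\nu$. Fix $\tau$ as in Lemma~\ref{lem:separate}. In case (a) let $L=L_M$. In case (b) let
\[
L=L_M(p_\nu)\,L_{M'}-L_{M'}(p_\nu)\,L_M .
\]
This is a positive combination of $L_{M'}$ and $L_M$. It is negative on $M$, zero at $\nu$, and positive at all other vertices of $Q$. Consider the slice
\[
P=\{p\in Q:L(p)=0\}.
\]

The vertices $1,x_1,\dots,x_\alpha$ lie in $M$, and the corresponding sets $F_\mu$ cover $\{1,\dots,n\}$. The upper vertices
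\[
\{1,\dots,D-3\}\cup\{i,i+1,n\}\qquad(D-2\le i\le n-2)
\]
also cover $\{1,\dots,n\}$. So $L$ takes both signs on each facet of $Q$. It follows that $P$ is a $d$-polytope with exactly $n$ facets.

The vertices of $P$ correspond to the vertices of $Q$ at which $L$ vanishes and to the edges of $Q$ along which $L$ strictly changes sign. In case (a) their number is $w(M)$, by Lemma~\ref{lem:edges}. In case (b), the same lemma applied to $M$ and to $M'$ shows that $\deg\nu$ of the $w(M)$ edges leaving $M$ end at $\nu$. These edges together contribute the single vertex $\nu$, so $P$ has $w(M)-\deg\nu+1$ vertices. In both cases the dual of $P$ has the required pair.
\end{proof}

We will mostly apply part (b) in the following form.

\begin{lemma}\label{lem:top}
Let $d\ge4$, and let $M$ be an ideal whose largest degree is exactly $k$. Then
\[
(n,\ w(M)-k)\qquad\text{and}\qquad(n,\ w(M)-\lceil d/2\rceil)
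\]
are polytopal pairs.
\end{lemma}

\begin{proof}
Let $\nu\in M$ have degree $k\ge2$. Applying Lemma~\ref{lem:slice}(b) to the ideal $M\setminus\{\nu\}$ and to $\nu$, we get the facet number
\[
w(M)-(d+1-2k)-k+1=w(M)-\lceil d/2\rceil .
\]
This settles the case of even $d$. For odd $d$, we may assume that $M$ is compressed, so that $x_1^k\in M$. Then Lemma~\ref{lem:slice}(b), applied to $M$ and $x_1^{k+1}$, gives $w(M)-k$.
\end{proof}

\subsection{Polytopes with $d+3$ vertices}\label{sec:three}

Here we use two classical facts \cite[Ch.~1]{Nathanson}: every nonnegative integer is a sum of four squares (Lagrange), and a sum of three triangular numbers (Gauss). In both statements zero is allowed as a summand.

\begin{lemma}\label{lem:three}
For $d\ge5$ and $\alpha=2$, every critical deficit occurs.
\end{lemma}

\begin{proof}
The weights of the $u$ degrees $k,k-1,\dots,k-u+1$ add up to
\[
q(u)=\begin{cases}u^2&\text{for even }d,\\ u(u+1)&\text{for odd }d.\end{cases}
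\]
Put $S(h)=q(1)+\dots+q(h)$. For integers $0\le h\le k-1$ and $0\le u_0\le u_1\le\dots\le u_{k-h}\le h$, the set
\[
M=\{x_1^ax_2^b:\ 0\le b\le k-h,\ \ 0\le a\le k-b-u_b\}
\]
is an ideal. Among the monomials of degree at most $k$ with a fixed exponent $b$ of $x_2$, it omits the $u_b$ of highest degree if $b\le k-h$, and it omits all $k+1-b$ of them if $b>k-h$. Hence
\begin{equation}\label{eq:squares}
\phi_d(n)-w(M)=S(h)+q(u_0)+\dots+q(u_{k-h}).
\end{equation}
By Lemma~\ref{lem:slice}(a), all these deficits occur. If $u_0=0$, then $x_1^k\in M$, and Lemma~\ref{lem:top} applies to $M$.

\smallskip\noindent\emph{Even $d$.}
Here $k\ge3$. Let $0\le\delta<S(k-2)$, and choose $h\le k-3$ with $S(h)\le\delta<S(h+1)$. Then $\delta-S(h)$ is less than $(h+1)^2$, so by Lagrange's theorem it is a sum of four squares, none larger than $h^2$. There are $k-h+1\ge4$ terms $q(u_b)$ in \eqref{eq:squares}, so $\delta$ occurs.

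For $k\ge7$ this covers all critical deficits, since
\[
S(k-2)>\binom{k+2}{2}+k-3 .
\]
Indeed, for $k=7$ this reads $55>40$, and in passing from $k$ to $k+1$ the two sides grow by $(k-1)^2$ and $k+3$, respectively.

For $3\le k\le6$, Table~\ref{table:small} lists the critical deficits $\delta\ge S(k-2)$. All but two of them have the form \eqref{eq:squares}. The two others come from Lemma~\ref{lem:slice}(b):
\begin{itemize}
\item For $d=6$ we have $\phi_6(9)=30$. The ideal $\{1,x_1,x_2,x_1^2,x_1x_2,x_1^3\}$ has weight $24$. With $\nu=x_1^2x_2$ we get $22$ facets, so the deficit $8$ occurs.
\item For $d=8$ we have $\phi_8(11)=55$. The ideal $\{1,x_1,x_2,x_1^2,x_1x_2,x_2^2,x_1^3,x_1^2x_2,x_1^4\}$ has weight $45$. With $\nu=x_1x_2^2$ we get $43$ facets, so the deficit $12$ occurs.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|l|l}
$k$ & needed & $h$ & $S(h)$ & $q(u_0)+\dots+q(u_{k-h})$ & deficits\\ \hline\hline
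$3$ & $1,\dots,10$ & $1$ & $1$ & $0,1,2,3$ & $1,\dots,4$\\
 & & $2$ & $5$ & $0,1,2,4,5$ & $5,6,7,9,10$\\ \hline
$4$ & $5,\dots,16$ & $2$ & $5$ & $0,\dots,6,\ 8$ & $5,\dots,11,\ 13$\\
 & & $3$ & $14$ & $0,1,2$ & $14,15,16$\\ \hline
$5$ & $14,\dots,23$ & $3$ & $14$ & $0,\dots,6,\ 8,9$ & $14,\dots,20,\ 22,23$\\
 & & $2$ & $5$ & $16$ & $21$\\ \hline
$6$ & $30,31$ & $4$ & $30$ & $0,1$ & $30,31$
\end{tabular}
\medskip
\caption{Critical deficits for $d=2k\le12$ and $n=d+3$}
\label{table:small}
\end{table}

\noindent\emph{Odd $d$.}
Here $k\ge2$. With $h\le1$ and $u_0=0$, Equation~\eqref{eq:squares} gives the deficits $0,2,\dots,2k$. Lemma~\ref{lem:top} allows us to add $k$ or $k+1$ to each of them, so all of $k,k+1,\dots,3k+1$ occur as well. This suffices for $k\le4$, where $\binom{k+2}{2}-2\le3k+1$.

Let $k\ge5$, and let $\delta$ be even with $0\le\delta<S(k-2)=2\binom k3$. Choose $h\le k-3$ with $S(h)\le\delta<S(h+1)$. The difference $\delta-S(h)$ is even and less than $q(h+1)$. By Gauss's theorem it is a sum of three numbers $q(u)$ with $0\le u\le h$. There are at least four terms $q(u_b)$ in \eqref{eq:squares}, so we can represent $\delta$ with $u_0=0$. By Lemma~\ref{lem:top}, all deficits from $k$ to $2\binom k3+k-1$ occur. This finishes the proof, since for $k\ge5$
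\[
2\binom k3+k-1\ \ge\ \binom{k+1}{2}+k-1\ =\ \binom{k+2}{2}-2 .\qedhere
\]
\end{proof}

\subsection{Polytopes with at least $d+4$ vertices}\label{sec:four}

With a third variable available, we can keep $k+1$ monomials of top degree in reserve and use them to bridge the gaps between the weights of a chain of ideals.

\begin{lemma}\label{lem:four}
For $d\ge5$ and $\alpha\ge3$, every critical deficit occurs.
\end{lemma}

\begin{proof}
Let $R$ be the set of the $k+1$ monomials of degree $k$ in $x_1,x_2$. Let $M_0$ be the ideal that consists of $x_3,\dots,x_\alpha$ and all monomials in $x_1,x_2$ of degree less than $k$. Add the monomials of degree at most $k$ outside $M_0\cup R$ one at a time, in order of weakly increasing degree. This gives a chain of ideals
\[
M_0\subset M_1\subset\dots\subset M_\ell .
\]
Put $w_s=w(M_s)$. Every added monomial has degree at least $2$, so $0<w_{s+1}-w_s\le d-3$.

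Adding $r$ elements of $R$ to $M_s$, for $0\le r\le k+1$, gives an ideal, and Lemma~\ref{lem:top} applies to it if $r\ge1$. So there are $d$-polytopes with $n$ vertices and the following numbers of facets:
\[
\begin{array}{lll}
d\text{ even:}\quad & w_s+r\quad(0\le r\le k+1),\quad & w_s+r-k\quad(1\le r\le k+1);\\[2pt]
d\text{ odd:} & w_s+2r\quad(0\le r\le k+1),\quad & w_s+2r-k-1,\ \ w_s+2r-k\quad(1\le r\le k+1).
\end{array}
\]
In both cases these include the $d+1$ consecutive integers that start at $w_s-k+1$. The intervals for $s$ and $s+1$ overlap.

For even $d$ we have $w_\ell=\phi_d(n)-(k+1)$, so we obtain all facet numbers from $w_0-k+1$ to $\phi_d(n)$. For odd $d$ we have $w_\ell=\phi_d(n)-2(k+1)$. In this case we obtain all facet numbers from $w_0-k+1$ to $\phi_d(n)-k$, and the numbers $w_\ell+2r$ provide the even deficits below $k$.

It remains to show that
\begin{equation}\label{eq:bottom}
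w_0\le\phi_{d-1}(n-1)+2,
\end{equation}
for then \eqref{eq:difference} shows that the deficit of $(n,w_0-k+1)$ is at least $\binom{\alpha+k}{k}+k-3$, which bounds all critical deficits. By \eqref{eq:phi} and the definition of the weight,
\[
\phi_{d-1}(n-1)=\sum_{\deg\mu\le k}(d-2\deg\mu),\qquad
w_0=|M_0|+\sum_{\mu\in M_0}(d-2\deg\mu).
\]
So \eqref{eq:bottom} is equivalent to
\begin{equation}\label{eq:bottom2}
\sum_{\deg\mu\le k,\ \mu\notin M_0}(d-2\deg\mu)\ \ge\ |M_0|-2=\binom{k+1}{2}+\alpha-4 .
\end{equation}
All terms on the left are nonnegative. Let $e=\lceil d/2\rceil-1\ge2$. Consider the squares $x_3^2,\dots,x_\alpha^2$ and the products $x_3\mu$, where $\mu\ne1$ is a monomial in $x_1,x_2$ of degree less than $e$. These are $\binom{e+1}{2}+\alpha-3$ monomials outside $M_0$, all of degree at most $e$.

If $d$ is odd, then $e=k$, and each of them contributes at least $1$. This proves \eqref{eq:bottom2}. If $d$ is even, then $e=k-1$, and each contributes at least $2$. The total is at least $k(k-1)+2\alpha-6$, which proves \eqref{eq:bottom2} because $k\ge3$ and $\alpha\ge3$.
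\end{proof}

\subsection{Construction of all polytopal pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:necessary}, only sufficiency is left. Let $d+1\le n\le m\le\phi_d(n)$, and assume that (E1) and (E2) fail. If $n=d+1$, then $m=d+1$ and we take the simplex. If $n=d+2$, then Theorem~\ref{thm:d+2} provides a polytope.

For $n\ge d+3$ we use induction on $d$. Theorem~\ref{thm:low} covers $d\le4$, so let $d\ge5$, and put $\delta=\phi_d(n)-m\ge0$. If $\delta$ is critical, then $(n,m)$ is polytopal by Lemma~\ref{lem:three} or Lemma~\ref{lem:four}.

Assume that $\delta$ is not critical. By \eqref{eq:difference}, the deficit of $(n-1,m-1)$ in dimension $d-1$ is
\[
\delta'=\delta-\binom{\alpha+k}{k}+1 .
\]
If $d$ is odd, then the failure of (E2) means that $\delta$ is even or at least $k$. Hence $\delta\ge\binom{\alpha+k}{k}-1$ and $\delta'\ge0$, and (E2) does not apply in the even dimension $d-1$. If $d$ is even, then $\delta\ge\binom{\alpha+k}{k}+k-2$. Hence $\delta'\ge k-1=\frac{(d-1)-1}{2}$, so (E2) fails for $(n-1,m-1)$ in dimension $d-1$.

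In both cases $(d-1)+3\le n-1\le m-1\le\phi_{d-1}(n-1)$. By induction there is a $(d-1)$-polytope with $n-1$ vertices and $m-1$ facets. The pyramid over it has $n$ vertices and $m$ facets.
\end{proof}

\section{Exceptional pairs}\label{sec:exceptional}

Theorem~\ref{thm:main} gives sharp forms of the two cases of Theorem~\ref{thm:SZ}.

\begin{corollary}\label{cor:even}
Let $d\ge6$ be even. Every exceptional pair satisfies
\[
\min(n,m)=d+2\qquad\text{and}\qquad n+m\le\tfrac14d^2+2d+1,
\]
and the second bound is attained.
\end{corollary}

\begin{proof}
Only (E1) can apply, and $\phi_d(d+2)=d+1+k^2$. The numbers $k^2$ and $k^2-1$ are products $ab$ with $a+b=d$. Every other product with $a+b\le d$ is at most $\max(k^2-4,\,k^2-k)\le k^2-3$. So the largest exceptional pair with $n\le m$ is $(d+2,\,d+k^2-1)$.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $d\ge3$ be odd and $n\ge d+3$. The exceptional pairs $(n,m)$ with $m\ge n$ are exactly
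\[
\big(n,\ \phi_d(n)-(2i-1)\big)\qquad\text{for }1\le i\le\big\lfloor\tfrac{d-1}{4}\big\rfloor .
\]
\end{corollary}

\begin{proof}
Only (E2) can apply, and it says that the deficit is odd and less than $k$. The listed pairs do have $m\ge n$, since $\phi_d(n)-n\ge(d-2)\alpha\ge k$ by \eqref{eq:phi}.
\end{proof}

Table~\ref{table:exceptional} shows all exceptional pairs up to dimension $10$. For example, the pair $(8,14)$ noted in \cite{SZ} and its dual are the only exceptional pairs in dimension~$6$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
$d$ & exceptional pairs $(n,m)$ with $n\le m$\\ \hline\hline
$5$ & $(n,\phi_5(n)-1)$ for $n\ge7$\\ \hline
$6$ & $(8,14)$\\ \hline
$7$ & $(9,15)$, and $(n,\phi_7(n)-1)$ for $n\ge9$\\ \hline
$8$ & $(10,20)$, $(10,22)$, $(10,23)$\\ \hline
$9$ & $(11,21)$, $(11,23)$, and $(n,\phi_9(n)-1)$, $(n,\phi_9(n)-3)$ for $n\ge11$\\ \hline
$10$ & $(12,22)$, $(12,24)$, $(12,28)$, $(12,30)$, $(12,33)$, $(12,34)$
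\end{tabular}
\medskip
\caption{Exceptional pairs in low dimensions}
\label{table:exceptional}
\end{table}

\noindent\emph{Remark.}
Sj\"oberg and Ziegler \cite[Thm.~2.1]{SZsemi} observed that $\pairs$ is a semi-algebraic set of lattice points if $d$ is even. The same now follows for odd $d$. Indeed, $\phi_d$ is a polynomial, and by Corollary~\ref{cor:odd} all but finitely many exceptional pairs lie on finitely many algebraic curves, on which all but finitely many integer points with $n,m\ge d+1$ are exceptional. So $\pairs$ is the set of integer points of a semi-algebraic set for every $d\ge2$.

\end{document}
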